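\documentclass{amsart}
\usepackage{amssymb,a4wide}

\def\R{\mathbb R}
\def\C{\mathbb C}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{thmintro}{Theorem}

\title[$2$-step nilpotent Lie algebras without complex structures]{The types of $2$-step nilpotent Lie algebras without complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all pairs $(p,q)$ such that every even-dimensional $2$-step nilpotent real Lie algebra with $p$-dimensional commutator ideal and first Betti number $q$ carries a complex structure. With $m=\lceil q/2\rceil$, an algebra without complex structures exists exactly when $m=3$ and $3\le p\le5$, or $m\ge4$ and $3\le p\le 2m^2-9m+15$. We also classify, in all dimensions, the algebras without complex structures whose center has codimension at most $6$. Up to abelian factors there are seven, three of which are the $8$-dimensional examples of Barberis, Moroianu and Tolcachier. Finally, we show that a complex structure exists whenever $p\le4$ and some exact $2$-form is non-degenerate modulo the center.
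\end{abstract}
\maketitle

\section{Introduction}

An invariant complex structure on a nilmanifold is the same as a complex subalgebra of the complexified Lie algebra which is complementary to its conjugate. Although the condition is algebraic, it is hard to tell which nilpotent Lie algebras satisfy it. Salamon \cite{Sal} gave the answer in dimension $6$. In higher dimensions the problem is difficult even for a $2$-step nilpotent Lie algebra $\n$. We write $\n'$ for its commutator ideal and $\z$ for its center, and we call $(p,q):=(\dim\n',\dim\n/\n')$ its \emph{type}.

Suppose that $\dim\n$ is even. Complex structures exist if $p=1$ \cite{Rol}, if $\dim \n\le6$ \cite{Sal}, and if $\n$ is free $2$-step nilpotent up to an abelian factor \cite{Bar}. A structural description of the algebras which carry them is given in \cite{Bar}, and algebras defined by graphs are treated in \cite{AVe}. The first examples without complex structures are due to Barberis, Moroianu and Tolcachier. Relying on the classification in \cite{BDG}, they proved \cite[Theorem 2]{BMT} that in dimension $8$ there are exactly three:
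\begin{align*}
\n^5_{8,3}&=(0^5,e^{13},e^{24},e^{15}+e^{25}),\\
\n^6_{8,3}&=(0^5,e^{24},e^{15}+e^{23},e^{13}),\\
\n^7_{8,3}&=(0^5,e^{15}+e^{24},e^{14}+e^{23},e^{13}).
\end{align*}
Here the entries are the differentials of a basis of $\n^*$, and $0^5$ stands for five zeros. From these they obtained examples in all higher even dimensions, with $p=3$ and, by adding Heisenberg factors, with $p$ growing linearly in $q$. They also proved existence when $\dim\z=2$ \cite[Theorem 3]{BMT}.

Our main result determines all the types in which non-existence occurs.

\begin{thmintro}\label{thmA}
Let $p,q$ be positive integers with $p+q$ even, and let $m:=\lceil q/2\rceil$. There is a $2$-step nilpotent Lie algebra of type $(p,q)$ without complex structures if and only if
\[
m=3\ \text{ and }\ 3\le p\le5,\qquad\text{or}\qquad m\ge4\ \text{ and }\ 3\le p\le 2m^2-9m+15.
\]
\end{thmintro}

For $m=4,5,6,7$ the upper bound is $11,20,33,50$. In terms of presentations, an even-dimensional $2$-step nilpotent Lie algebra with an even number $q\ge8$ of generators and at most $4(q-4)$ quadratic relations always has a complex structure. No genericity is assumed. Abelian factors are allowed in Theorem \ref{thmA}, and our examples with even $q$ have one.

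The center of an $8$-dimensional $2$-step nilpotent Lie algebra has codimension at most $6$. We extend the list above to all algebras with this property.

\begin{thmintro}\label{thmB}
Let $\n$ be an even-dimensional $2$-step nilpotent Lie algebra with $\dim\n/\z\le6$. Then $\n$ has no complex structure if and only if it is the direct sum of an abelian Lie algebra and one of $\n^5_{8,3}$, $\n^6_{8,3}$, $\n^7_{8,3}$,
\begin{align*}
\n^5_{9,4}&:=(0^5,e^{13},e^{24},e^{15}+e^{25},e^{12}),\\
\n^6_{9,4}&:=(0^5,e^{24},e^{15}+e^{23},e^{13},e^{12}),\\
\n^7_{9,4}&:=(0^5,e^{15}+e^{24},e^{14}+e^{23},e^{13},e^{12}),\\
\n_{10,5}&:=(0^5,e^{12},e^{13},e^{14}+e^{23},e^{24},e^{25}+e^{34}).
\end{align*}
\end{thmintro}

Both proofs use the following extension of the existence statement in \cite[Theorem 3]{BMT}.

\begin{thmintro}\label{thmC}
An even-dimensional $2$-step nilpotent Lie algebra $\n$ has a complex structure if $\dim\n'\le2$, or if $\dim\n'\le4$ and some exact $2$-form is non-degenerate on $\n/\z$.
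\end{thmintro}

This covers the even-dimensional non-singular algebras, in the sense of \cite{Eb}, with $\dim\z\le4$. In dimension $10$, Theorems \ref{thmB} and \ref{thmC} decide every algebra except those with $\n'=\z$ of dimension $3$, which we do not classify.

\medskip
The paper is organized as follows. Section \ref{sec:prelim} reduces the problem to one about subspaces of $(\n/\n')_\C$. Theorem \ref{thmC} is proved in Section \ref{sec:small}. Section \ref{sec:examples} contains the examples, most of which are built from truncated polynomial rings. Section \ref{sec:six} treats $\dim\n/\z\le6$ and $p\le5$. In Section \ref{sec:large} we prove existence for large $p$. We show there that the failure of a generic almost complex structure on $\n/\n'$ is concentrated on a subspace of dimension $4$ or $6$, and we correct it starting from that subspace. Two results of \cite{BMT} enter the proofs: the classification in dimension $8$, and an extension theorem which we need only for $p=12$.

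\section{Preliminaries}\label{sec:prelim}

\subsection{Brackets and complex structures}
A $2$-step nilpotent Lie algebra $\n=V\oplus Z$ with $Z=\n'$ is given by a surjective linear map $\Lambda^2V\to Z$, $\beta\mapsto[\beta]$. We work with real vector spaces $V$ endowed with such a \emph{bracket}, allowing $Z=0$, and we put $q=\dim V$, $p=\dim Z$. The kernel of the bracket is denoted by $R$. Annihilators are denoted by $\circ$, and $P:=R^\circ\subset\Lambda^2V^*$ is identified with $Z^*$. This is the space of exact $2$-forms. The \emph{center} of $V$ is $\{x\mid[x,V]=0\}$, and the \emph{breadth} of $x\in V_\C$ is $\dim[x,V_\C]$.

A subspace $F$ of a complexified vector space is \emph{real} if $F=\bar F$. It is \emph{totally complex} if $F\cap\bar F=0$, that is, if it contains no non-zero real vector. A vector is \emph{non-real} if it is linearly independent of its conjugate. Complex structures on the vector space $V$ are identified with their $(1,0)$-spaces.

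\begin{defi}
A subspace $W\subset V_\C$ is \emph{admissible} if $W+\bar W=V_\C$ and $[W,W]$ is totally complex. We say that $V$ is \emph{obstructed} if it has no admissible subspace.
\end{defi}

Every subspace $W$ with $W+\bar W=V_\C$ contains one of dimension $\lceil q/2\rceil$ with the same property. Hence admissible subspaces may be taken of this dimension. Adding or removing central vectors does not affect whether $V$ is obstructed. The next statement reformulates integrability; compare the description in \cite{Bar}.

\begin{prop}\label{crit}
If $p+q$ is even, then $\n$ has a complex structure if and only if $V$ is unobstructed.
\end{prop}
\begin{proof}
If $\n_\C=\h\oplus\bar\h$ for a subalgebra $\h$, the projection $W$ of $\h$ to $V_\C$ is admissible, since $[W,W]\subset\h$. Conversely, let $W$ be admissible of dimension $\lceil q/2\rceil$, and enlarge $[W,W]$ to a totally complex $Z'\subset Z_\C$ of dimension $\lfloor p/2\rfloor$. If $p$ and $q$ are even, take $\h:=W\oplus Z'$. If they are odd, write $W=\C e\oplus W_1$ with $e$ real, choose $z\in Z$ outside $Z'+\bar Z'$, and take $\h:=\C(e+iz)\oplus W_1\oplus Z'$.
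\end{proof}

\subsection{Totally complex subspaces}
Our parameters range over real vector spaces or irreducible complex varieties, and \emph{generic} means outside the zero set of a non-zero polynomial function of the parameters and their conjugates. We use two standard facts.
\begin{itemize}
\item \emph{Polarization.} A polynomial identity $F(x,\bar x)=0$ on an irreducible variety implies $F(x,\bar y)=0$. In particular, an irreducible complex family of real lines is constant.
\item \emph{Rank one spaces.} A linear space of maps of rank at most $1$ either vanishes on a common hyperplane or takes values in a common line.
\end{itemize}

\begin{lem}\label{between}
Let $\dim V$ be even, and let $A\subset V_\C$ and $B\subset V_\C^*$ be totally complex with $B(A)=0$. Then there is a complex structure $W$ with $A\subset W\subset B^\circ$.
\end{lem}
\begin{proof}
Since $B^\circ+\bar B^\circ=V_\C$, the image of $B^\circ$ in $V_\C/(A+\bar A)$ contains a complex structure. Lift it to $B^\circ$ and add $A$.
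\end{proof}

\begin{lem}\label{planes}
Consider an irreducible family of $2$-planes in a complexified vector space, none of which is totally complex. Then the planes contain a common real line, or they lie in a common real $3$-space, or they form a dense part of one ruling of a smooth quadric in a real $4$-space. The last case does not occur if the family is stable under conjugation.
\end{lem}
\begin{proof}
By polarization, each member meets the conjugate of each member. The case of a single plane is clear. If two distinct members $A_1,A_2$ meet, each conjugate plane contains $A_1\cap A_2$ or lies in $A_1+A_2$. By irreducibility one alternative holds for all of them. Conjugating, we find that $A_1\cap A_2$, respectively $A_1+A_2$, is real, and we are in one of the first two cases. Otherwise the members are pairwise skew. Then all conjugate planes lie in $A_1+A_2$, which is therefore real. They meet three pairwise skew planes, so they belong to a ruling.
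\end{proof}

\section{Complex structures on Lie algebras with small commutator ideal}\label{sec:small}

By Proposition \ref{crit}, Theorem \ref{thmC} is a consequence of the following statement.

\begin{thm}\label{small}
If $p\le2$, or if $p\le4$ and $P$ contains a non-degenerate form, then $V$ is unobstructed.
\end{thm}
\begin{proof}
We may assume that $q$ is even and $p>0$. Let $\ell\subset P_\C$ be a generic subspace of dimension $\lceil p/2\rceil$. Then $\ell+\bar\ell=P_\C$, so $\ell^\circ\subset Z_\C$ is totally complex. It suffices to find a complex structure which is isotropic for $\ell$.

The space $\ell$ is either a line or a plane containing a non-degenerate form. By the Jordan--Kronecker theorem \cite{Koz,Tho}, there are an algebra $\cA=\prod_j\C[t]/(t^{k_j})$ and an identification $V_\C=\cA\oplus\cA$ under which each form in $\ell$ is
\[
\big((x,y),(x',y')\big)\mapsto f(xy'-x'y)\qquad\text{for some }f\in\cA^*.
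\]
Hence $W_a:=\{(x,xa)\mid x\in\cA\}$ is isotropic for every $a\in\cA$. Put $Y_a:=W_a+\bar W_a$, and let $I_a$ be the largest ideal of $\cA$ with $I_a\oplus I_a\subset Y_a$. As $\cA$ has finitely many ideals, there is a non-empty open set on which $\dim Y_a$ is maximal and $I_a=I$ is constant.

Fix $v\in I\oplus I$. Since $\dim Y_a$ is constant, any decomposition $v=(x,xa)+\overline{(x',x'a)}$ at a point of this set extends smoothly to nearby $a$. Differentiating in a direction $b\in\cA$ gives
\[
(0,xb)+\overline{(0,x'b)}\in Y_a.
\]
The same holds for $ib$, and $Y_a$ is real. Thus $(0,xb)$ and $(0,x'b)$ lie in $Y_a$ for all $b$. As $W_a\subset Y_a$, we get $x,x'\in I$. So the preimage of $I\oplus I$ under the surjection $W_a\oplus\bar W_a\to Y_a$ has dimension at most $2\dim I$. This surjection is therefore injective, and $W_a$ is a complex structure.
\end{proof}

\begin{cor}\label{four}
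If the center of $V$ has codimension at most $4$, then $V$ is unobstructed.
\end{cor}
\begin{proof}
We may assume $q=4$ and $p\ge3$. The line $[W,W]$ varies with the $2$-plane $W$, so it is not real for generic $W$.
\end{proof}

\section{$2$-step nilpotent Lie algebras with no complex structures}\label{sec:examples}

In this section $q=2m-1$. In each example we assume that $W$ is an admissible subspace of dimension $m$ and reach a contradiction.

\subsection{Five generators}\label{five}
Consider $\n^i_{8,3}$ and $\n^i_{9,4}$. The subspace $M:=\Span(e_3,e_4,e_5)$ is abelian, it contains no central vector other than $0$, and $\dim[M,V]=3$. The vectors of breadth $1$ in $M_\C$ are multiples of basis vectors. Suppose that $W$ projects to a line in $(V/M)_\C$, spanned by the class of $w\in W$. This class is non-real, so $\ad_w$ is injective on $M_\C$, and $[w,W\cap M_\C]$ is a plane in $[M,V]_\C$. If instead $W$ projects onto $(V/M)_\C$, take $0\ne x\in W\cap M_\C$. Then $[x,W]=[x,V_\C]$ is a plane in $[M,V]_\C$ or a real line. None of these spaces is totally complex.

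For $\n_{10,5}$, the elements of $R_\C$ are
\[
\rho=a(e_{14}-e_{23})+b(e_{34}-e_{25})+c_1e_{15}+c_3e_{35}+c_4e_{45}.
\]
The coefficients of $e_{1234}$ and $e_{2345}$ in $\frac12\rho\wedge\rho$ are $-a^2$ and $-b^2$. Hence every abelian plane contains $e_5$. Since $\dim[W,W]\le2$, the space $W$ contains an abelian plane, so $e_5\in W$. Then $[e_5,W]=\C[e_5,e_2]$ is a real line.

All seven algebras in Theorem \ref{thmB} are thus obstructed.

\subsection{Seven generators and $6\le p\le8$}\label{seven}
Let $U$, $M$, $Y$ have bases $u_0,u_1,u_2$; $x_0,\dots,x_3$; $y_0,\dots,y_4$. On $V:=U\oplus M$ set $[M,M]=0$ and
\[
[u_i,x_j]=y_{i+j}\quad(j\le2),\qquad [u_0,x_3]=y_3,\qquad[u_1,x_3]=[u_2,x_3]=0.
\]
Let $Z:=Y\oplus[U,U]$, where $[U,U]$ is any quotient of $\Lambda^2U$ of dimension $p-5$. The \emph{order} of a non-zero vector of $U_\C$, $M_\C$ or $Y_\C$ is the least index occurring in it. The number of orders occurring in a subspace equals its dimension.

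Let $U'$ be the projection of $W$ to $U_\C$, and let $M':=W\cap M_\C$. Both are non-zero, their dimensions add up to $4$, and $U'$ contains a vector of order $0$. We have $x_3\notin M'$, since $[U',x_3]=\C y_3$ is real. So the orders in $M'$ are at most $2$, and orders add under the bracket $U'\times M'\to Y_\C$. Two non-empty sets of integers whose sizes add up to $4$ have at least $3$ distinct sums. Thus $\dim[U',M']\ge3$, which is impossible for a totally complex subspace of $Y_\C$.

\subsection{Examples with large commutator ideal}
Let $m\ge4$ and $k:=2m-4$. Take a $3$-dimensional subspace $U$ of $Y:=\R[t]/(t^s)$, a $k$-dimensional space $M$, a linear map $\pi:M\to Y$ and a subspace $R_0\subset\Lambda^2M$. Define a bracket on $V:=U\oplus M$ with values in $Z:=Y\oplus(\Lambda^2M/R_0)$ by
\[
[U,U]=0,\qquad[u,x]=u\,\pi(x),\qquad[x,x']=x\wedge x'+R_0\qquad(u\in U,\ x,x'\in M).
\]

\begin{prop}\label{trunc}
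The space $V$ is obstructed in each of the following cases:
\begin{enumerate}
\item[(i)] $s=4$, $U=\Span(1,t,t^3)$, $\pi$ is onto, and $(R_0)_\C$ has no non-zero decomposable element;
\item[(ii)] $s=5$, $U=\Span(1,t^2,t^4)$, $\pi$ is onto, and $R_0=0$;
\item[(iii)] $s=5$, $U=\Span(1,t,t^2)$, $\pi$ is the inclusion of $M=\Span(1,t,t^2,t^3)$, and $R_0=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U':=W\cap U_\C$ have dimension $j$, and let $M'$ be the projection of $W$ to $M_\C$. Then $\dim M'=m-j$ and $M'+\bar M'=M_\C$. So $M'\cap\bar M'=T_\C$ for a subspace $T\subset M$ of dimension $4-2j$. The space $Y':=U'\pi(M')\subset[W,W]$ is totally complex.

Choose an $\R$-linear lift $\tau:T\to W$. For $\beta\in\Lambda^2T$ we have $[\tau\beta]=y(\beta)+(\beta+R_0)$ with $y(\beta)\in Y_\C$. If $\im y(\beta)\in\im Y'$, subtracting an element of $Y'$ produces a real vector of $[W,W]$, so $\beta\in R_0$. Therefore
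\begin{equation}\label{count}
\binom{4-2j}{2}-\dim(R_0\cap\Lambda^2T)\le s-2\dim Y'.
\end{equation}
If $j=0$, this gives $6\le5$ in cases (ii) and (iii). It gives $5\le4$ in case (i), since every plane in $\Lambda^2\C^4$ contains a non-zero decomposable element. So $j\in\{1,2\}$.

Suppose that $\pi$ is onto, and let $0\ne u\in U'$ have order $\nu$ in $t$. The image of $M'$ in $\C[t]/(t^{s-\nu})$ has at least half the dimension of this space. Multiplication by $u$ maps it isomorphically to a totally complex subspace of the real ideal $(t^\nu)$. Hence $s-\nu$ is even and $\dim u\pi(M')=(s-\nu)/2$. This is impossible in case (ii). In case (i) it forces $\nu=0$ for all such $u$, so $j=1$ and $\dim Y'=2$. Then \eqref{count} reads $1\le0$.

Consider case (iii). Suppose that $j=1$, so that $\dim M'=3$ and $U'=\C u$. If $u$ has order at most $1$, then $\dim Y'=3$. If it has order $2$, then $Y'$ has dimension at least $2$ and lies in the real $3$-space $(t^2)$. Suppose that $j=2$. Since $U'+\bar U'=U_\C$ and $M'\oplus\bar M'=M_\C$, the sets of orders in $U'$ and $M'$ are $\{0,a\}$ and $\{0,b\}$ with $a,b\in\{1,2\}$. The orders $0<a<a+b$ then occur in $Y'$, so $\dim Y'\ge3$. In no case is $Y'$ totally complex.
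\end{proof}

\begin{cor}\label{range}
For all $(p,m)$ in the ranges of Theorem \ref{thmA}, there are obstructed brackets of types $(p,2m-1)$ and $(p,2m)$.
\end{cor}
\begin{proof}
We can add central vectors, so we only need $q=2m-1$ and the values of $p$ not obtained for smaller $m$. The case $m=3$ is \S\ref{five}. For $m\ge4$ the upper bound equals $\binom k2+5$. It is attained by Proposition \ref{trunc}(iii) if $k=4$, and by (ii) if $k\ge6$. The Grassmannian of planes in $\C^k$ has dimension $2k-4$, so in (i) we can take a generic $R_0$ of any codimension at least $2k-3$. This gives
\[
2k+1\le p\le\tbinom k2+4.
\]
For $k\ge8$ we have $2k+1\le\binom{k-2}2+6$, so no value is missing. For $k=4$ the missing values $6,7,8$ are given by \S\ref{seven}. For $k=6$ only $p=12$ is missing.

By \cite[Theorem 1]{BMT}, if an even-dimensional Lie algebra $\h$ has no complex structure, neither does $\Span(e,f)\oplus\h$, where $e,f$ commute with $\h$ and $[e,f]$ is a central element of $\h$. Take $\h=\R^2\oplus\n$, with $\n$ obstructed of type $(11,7)$, and $0\ne[e,f]\in\R^2$. It follows that the sum of $\n$ and the $3$-dimensional Heisenberg algebra is obstructed. Its type is $(12,9)$.
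\end{proof}

\section{Obstructed brackets with at most six generators}\label{sec:six}

Throughout this section $V$ is obstructed, has trivial center, and satisfies $q\le6$. By Section \ref{sec:small}, $p\ge3$ and $q\in\{5,6\}$.

\begin{lem}\label{breadth}
No non-real vector has breadth at most $1$. Consequently, the vectors of breadth $1$ lie on finitely many lines, all of them real.
\end{lem}
\begin{proof}
Let $u$ be non-real with $[u,\cdot]=\lambda\otimes z$. Since the center is trivial, $\lambda$ or $z$ is non-real. Now add a central vector if necessary, so that $q=6$.

Suppose that $\lambda$ is non-real. By Lemma \ref{between}, $W:=\Span(u,y_1,y_2)$ is a complex structure for generic $y_1,y_2\in\ker\lambda$, and $[W,W]=\C[y_1,y_2]$. By polarization $[\ker\lambda,\ker\lambda]$ is a real line. As $\Lambda^2\ker\lambda+\Lambda^2\ker\bar\lambda$ is a hyperplane of $\Lambda^2V_\C$, we get $p\le2$, a contradiction.

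Suppose that $\lambda$ is real and $z$ is non-real, and let $\Pi:=\re(\C u)$. The bracket on $V/\Pi$ with values in $Z/[\Pi,V]$ has an admissible plane by Corollary \ref{four}. Lift a basis of it to $y_1,y_2$, with $\lambda(y_2)\ne0$. If $[y_1,y_2]\in[\Pi,V]_\C$, add an element of $\Pi_\C$ to $y_1$ so that $[y_1,y_2]=0$. In either case $\Span(u,y_1,y_2)$ is admissible, a contradiction. The last assertion follows by polarization.
\end{proof}

\begin{lem}\label{abelian}
If $V_\C$ has an abelian subspace $M$ of codimension $2$, then $q=5$ and $p\le4$. If moreover $p=4$, the Lie algebra is one of the $\n^i_{9,4}$.
\end{lem}
\begin{proof}
If $M+\bar M=V_\C$, then $M$ is admissible. If $M+\bar M$ is a hyperplane, then $M\cap\bar M$ contains a plane of vectors of breadth at most $1$. So $M$ is real. Let $w$ be non-real modulo $M$. By Lemma \ref{breadth}, a vector of $M$ commuting with $w$ also commutes with $\bar w$, so it is zero. For a generic plane $M'\subset M$, the space $\C w+M'$ and its conjugate span $V_\C$. Hence no plane in $[w,M]$ is totally complex. By Lemma \ref{planes}, $[w,M]$ is a real $3$-space. Thus $q=5$, $\dim[M,V_\C]=3$ and $p\le4$.

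Choose real vectors $e_1,e_2$ spanning a complement of $M$, with $\ad_{e_1}:M\to[M,V_\C]$ invertible. The eigenvectors of $\ad_{e_1}^{-1}\ad_{e_2}$ on $M$ have breadth $1$. So the eigenvalues are real and each has a single Jordan block. A change of $e_1,e_2$ acts on the eigenvalues by a real M\"obius transformation, which leaves three possibilities. If $p=4$, then $[e_1,e_2]$ spans a complement of $[M,V_\C]$, so the algebra is determined. With three, two or one eigenvalues it is $\n^5_{9,4}$, $\n^6_{9,4}$ or $\n^7_{9,4}$.
\end{proof}

\begin{lem}\label{abc}
Let $A\subset V_\C$ be an abelian plane with $\dim(A+\bar A)\ge q-2$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $A$ contains a vector of breadth $1$;
\item[(b)] $\dim[A+\bar A,V_\C]\le3$;
\item[(c)] all non-zero vectors of $A$ have the same centralizer, of codimension $2$.
\end{enumerate}
\end{lem}
\begin{proof}
For generic $w$, the space $A+\C w$ and its conjugate span $V_\C$, so $[A,w]$ is not totally complex. If it is a line, it is constant and (a) holds. Otherwise we apply Lemma \ref{planes}.

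If the planes $[A,w]$ contain a common real line, the maps $\ad_w|_A$ form a rank one space modulo this line. A common kernel gives (a). A common image makes $[A,V_\C]$ a plane containing a real line, which gives (b). If the planes lie in a real $3$-space, (b) holds as well. In the last case $[A,V_\C]=\C^2\otimes\C^2$, and all $[x,w]$ with $x\in A$ are pure tensors. By unique factorization, this bilinear map is a tensor product of two polynomial maps, neither of them constant. So $[x,w]=f(x)\otimes g(w)$ with $f$ and $g$ linear and onto, which gives (c).
\end{proof}

\begin{prop}\label{class}
If $p\le5$, then $q=5$ and the Lie algebra is one of the seven in Theorem \ref{thmB}.
\end{prop}
\begin{proof}
The abelian planes form a subvariety of the Grassmannian, cut out by $p$ hyperplanes. Its components have dimension at least $2q-4-p$. If $p\le2q-6$, every hyperplane of $V_\C$ contains an abelian plane. Choosing a hyperplane that avoids finitely many given lines, we then see that
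\begin{equation}\label{comp}
\text{the planes of some component have no common line.}
\end{equation}

\medskip
{\bf Case 1: $q=6$, $p=5$.} The component in \eqref{comp} has dimension at least $3$, so by Lemma \ref{planes} it contains a totally complex plane $A$. For any totally complex abelian plane, (a) is excluded by Lemma \ref{breadth}, and (b) would give $p\le4$. So (c) holds. Let $M$ be the centralizer of $0\ne x\in A$. For $y$ in a non-empty open subset of $M$, the plane $\Span(x,y)$ is totally complex, so the centralizer of $y$ is $M$. Thus $M$ is abelian, contrary to Lemma \ref{abelian}.

\medskip
{\bf Case 2: $q=6$, $p\le4$.} By Theorem \ref{small}, all forms in $P$ are degenerate. They are not all decomposable, since the center is trivial. So a generic $\omega\in P_\C$ has a $2$-dimensional kernel $A_\omega$. It is abelian, because $\omega^2\wedge\eta=0$ for all $\eta\in P_\C$. For generic $\omega,\eta$ put $B:=\eta(A_\omega,\cdot)$. Every $3$-space between $A_\omega$ and $B^\circ$ is isotropic for $\omega$ and $\eta$, and these two forms and their conjugates span $P_\C$. By Lemma \ref{between}, $A_\omega$ and $B$ cannot both be totally complex. Both families are stable under conjugation.

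Suppose that $A_\omega$ is not totally complex. A common line would be central, so all $A_\omega$ lie in a $3$-space $N$. The maps $N\to V_\C^*$, $x\mapsto\omega(x,\cdot)$, then form a rank one space. This yields central vectors or a $3$-space of vectors of breadth at most $1$, which is impossible. Hence $A_\omega$ is totally complex, $M:=\sum_\omega A_\omega$ has dimension at least $4$, and $B$ is not totally complex.

Suppose that all $B$ lie in a common $3$-space, with annihilator $N$. Then $[N,M]=0$, so $[N\cap M,N+M]=0$, and the dimensions of these two spaces add up to at least $7$. According as $\dim(N+M)$ is $6$, $5$ or $4$, we contradict the triviality of the center, Lemma \ref{breadth} or Lemma \ref{abelian}.

So the $B$ are planes containing a common $\xi\neq0$. For fixed $\omega$, the maps $A_\omega\to V_\C^*/\C\xi$, $x\mapsto\eta(x,\cdot)$, form a rank one space. A common kernel contradicts Lemma \ref{breadth}. Hence $B$ does not depend on $\eta$. Since $B=\eta(A_\omega,\cdot)$ vanishes on $A_\eta$, we get $[A_\omega,A_\eta]=0$. Then $M$ is abelian, contrary to Lemma \ref{abelian}.

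\medskip
{\bf Case 3: $q=5$, $p\le4$.} For $p=3$ this is the classification of \cite{BMT}. Let $p=4$. By Lemma \ref{abelian} we may assume that there is no abelian $3$-space, which excludes (c). A generic plane $A$ of the component in \eqref{comp} is not real and does not satisfy (a). So it satisfies (b), which forces $\dim(A+\bar A)=3$. The component has dimension at least $2$. By Lemma \ref{planes} it consists of all planes in a $3$-space, and this space is abelian, a contradiction.

\medskip
{\bf Case 4: $q=5$, $p=5$.} There is no abelian $3$-space, and (b) is impossible. Abelian planes exist, and those which are not real are dense among them. So every abelian plane contains a vector of breadth $1$. Let $v$ be a real vector of breadth $1$, with centralizer $H$. Then $R\cap(v\wedge V)=v\wedge H$, and the image $R'$ of $R$ in $\Lambda^2(V/\R v)$ is a plane.

A non-zero decomposable element of $R'_\C$ defines a $3$-space $F\ni v$ with $[F,F]=[v,V_\C]$. Suppose that $F\not\subset H_\C$. Then the center of $F$ is a line $\C h\ne\C v$. All planes of $F$ through $h$ are abelian, so $h$ has breadth $1$ by Lemma \ref{breadth}. The common centralizer of $h$ and $v$ then contains an abelian $3$-space. Therefore $F\subset H_\C$.

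If $R'\subset\Lambda^2(H/\R v)$, the map $R'\to[v,V]$ induced by the bracket of $H$ has a kernel, which again gives an abelian $3$-space. So $R'_\C$ contains exactly one line of decomposable elements. This line is real, and its wedge product with $R'$ is zero. We can thus choose a basis with $e_5=v$, $H=\Span(e_1,e_3,e_4,e_5)$ and $R'=\Span(e_{34},e_{14}-e_{23})$. Then
\[
R=e_5\wedge H\oplus\Span(e_{34}-a\,e_{25},\ e_{14}-e_{23}-b\,e_{25}),
\]
and $a\ne0$ as $F$ is not abelian. Replacing $e_3$ by $e_3+be_5$ and then $e_5$ by $ae_5$ gives $\n_{10,5}$.
\end{proof}

\section{Complex structures on Lie algebras with large commutator ideal}\label{sec:large}

\begin{thm}\label{large}
Let $\dim V=2m\ge6$ and $a:=\min(m,4)$. If $\dim R\le a(2m-a)$, then $V$ is unobstructed.
\end{thm}

Until \S\ref{end} we assume these hypotheses. For a complex structure $J$ on $V$ with $(1,0)$-space $W$, let $\Lambda^{1,1}_J$ be the space of real $(1,1)$-forms. Its annihilator is $L_J(V):=\im\Lambda^2W\subset\Lambda^2V$. The real vectors of $[W,W]$ are the $[\beta]$ with $\beta\in\Lambda^2W$ and $\im\beta\in R$.

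\subsection{The kernel of a generic $(1,1)$-form}
Over the open set of those $J$ for which $P\cap\Lambda^{1,1}_J$ has minimal dimension, these spaces form a vector bundle. Let $\cI$ be the open set of pairs $(J,\omega)$ in this bundle for which $\omega$ has maximal rank. For $(J,\omega)\in\cI$ put
\[
S:=\ker\omega,\qquad E:=V/S,\qquad\dim S=2c,\qquad\dim E=2n.
\]
Then $S$ is $J$-invariant and $(E,\omega)$ is symplectic. Let $P_S\subset\Lambda^2S^*$ be the restriction of $P$, and let $R_S:=R\cap\Lambda^2S$. Let $\Phi\subset S^*\otimes E$ be the image of the differential of the map $(J,\omega)\mapsto S$ from $\cI$ to the Grassmannian.

\begin{defi}
Two subspaces $G,G'\subset S^*$ form a \emph{critical pair} if $G\wedge G'\subset P_S$ and $\dim G+\dim G'=2c$. The pair is \emph{proper} if both are non-zero.
\end{defi}

Let $f_1,\dots,f_{2n}$ be a basis of $E$ with $\omega(f_i,f_j)=0$ unless $j=i':=2n+1-i$. Let $G_i$ be the space of those $\xi\in S^*$ for which $\Phi$ contains an element $\xi\otimes f_i+\sum_{j<i}\xi_j\otimes f_j$.

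\begin{lem}\label{generic}
At every point of $\cI$ the following hold.
\begin{enumerate}
\item[(i)] $P_S$ contains no non-zero $(1,1)$-form.
\item[(ii)] The forms of $P$ vanishing on $S\times S$ induce on $S\times E$ exactly the forms $\omega(\phi\,\cdot,\cdot)$ with $\phi\in\Phi$. Moreover, $\phi^*\omega\in P_S$ for all $\phi\in\Phi$.
\item[(iii)] Each $(G_i,G_{i'})$ is a critical pair with $G_i\cap JG_{i'}=0$, and $\dim\Phi=2cn$.
\item[(iv)] The bracket induces an injection $L_J(E)\to Z/[S,V]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be the space of all $2$-forms vanishing on $S\times S$, and let $T\subset P$ be the image of the differential of $(J,\omega)\mapsto\omega$. Then $P\cap\Lambda_J^{1,1}\subset T$. Along a curve in $\cI$, take $s_t\in S_t$ and differentiate $\omega_t(s_t,\cdot)=0$ twice. If $\phi$ is the velocity of $S_t$, we obtain
\begin{equation}\label{der}
\dot\omega(s,\cdot)=-\omega(\phi s,\cdot),\qquad\ddot\omega(s,s')=2\,\omega(\phi s,\phi s')\qquad(s,s'\in S).
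\end{equation}
In particular $T\subset F$.

Every $\eta\in F$ can be written as $\omega(X\cdot,\cdot)+\omega(\cdot,X\cdot)$ with $X\in\End V$. Lift the curve $e^{-tX}Je^{tX}$ to $\cI$. Then $\omega_t=(e^{tX})^*\alpha_t$ with $\alpha_t\in\Lambda_J^{1,1}$, so $\dot\omega=\eta+\dot\alpha$. This shows that
\begin{equation}\label{span}
F\subset T+\Lambda_J^{1,1}.
\end{equation}
If $\eta\in P$ has type $(1,1)$ on $S$, then $\eta\in F+\Lambda_J^{1,1}$, hence $\eta\in T+(P\cap\Lambda_J^{1,1})=T$. This proves (i) and $T=P\cap F$. Now (ii) follows from \eqref{der}.

Apply the symmetric bilinear map associated with $\phi\mapsto\phi^*\omega$ to elements with leading terms $\xi\otimes f_i$ and $\zeta\otimes f_{i'}$. It gives $\xi\wedge\zeta\in P_S$. Since $\xi\wedge J\xi$ has type $(1,1)$, (i) yields $G_i\cap JG_{i'}=0$. Hence $\dim\Phi=\sum\dim G_i\le2cn$. On the other hand, by \eqref{span} the image of $T$ in $S^*\otimes E^*$ and the $2cn$-dimensional subspace of $J$-invariant elements together span $S^*\otimes E^*$. So equality holds, which proves (iii), and these two subspaces are complementary.

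Finally, write $\eta\in\Lambda^2E^*$ as $\tau+\alpha$ according to \eqref{span}. The image of $\tau$ in $S^*\otimes E^*$ is $J$-invariant, hence zero. So $\tau\in P\cap\Lambda^2E^*$. This is the dual form of (iv).
\end{proof}

Any non-zero $f\in E$ can serve as $f_1$. So (iii) with $i=1$ shows that
\begin{equation}\label{pair}
G(f):=\{\xi\mid\xi\otimes f\in\Phi\}\quad\text{and}\quad G'(f):=\{\omega(\phi\,\cdot,f)\mid\phi\in\Phi\}\quad\text{form a critical pair.}
\end{equation}

We now replace $J|_S$ by another complex structure and try to extend it to $V$.

\begin{lem}\label{extend}
Let $I$ be an admissible complex structure on $S$, with $(1,0)$-space $C$. Let $E^+\subset E_\C$ be a generic complex structure, and let $K$ be the kernel of the bracket $\im(C\otimes E^+)\to[S,V]/[S,S]$. Then
\begin{equation}\label{bound}
\dim K\le\sum_{i=1}^n\dim(G_i\cap IG_{i'}).
\end{equation}
If $K=0$, then $V$ is unobstructed. The same holds if $K=\im(u\otimes F)$, where $u\in C$ and $F\subset E^+$ is a subspace whose vectors have lifts commuting with $u$.
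\end{lem}
\begin{proof}
By Lemma \ref{generic}, the source and target of this map both have dimension $2cn$. Identify $E$ with $E^*$ by $\omega$. Then $\dim K$ is the dimension of the space of elements of $\Phi$ fixed by $I\otimes I'$, where $I'$ is the complex structure dual to $E^+$. As $r\to\infty$, the images of $\Phi$ under the maps $f_i\mapsto r^if_i$ converge to $\bigoplus G_i\otimes f_i$. For this limit, and for $I'f_i=f_{i'}$ ($i\le n$), the dimension of the fixed space is the right side of \eqref{bound}. By semicontinuity, \eqref{bound} holds for some $E^+$, hence for generic $E^+$. Likewise, Lemma \ref{generic}(iv) holds for generic $E^+$.

Let $W$ be the sum of $C$ and a lift of $E^+$, chosen in the second case so that the lift of $F$ commutes with $u$. Let $\beta\in\Lambda^2W$ with $\im\beta\in R$. By (iv), $\beta\in C\wedge W$. The image of $\im\beta$ in $S\otimes E$ lies in $K$, so $[\beta]\in[C,C]$. As $[\beta]$ is real, it vanishes. Thus $W$ is admissible.
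\end{proof}

In particular we are done if $J|_S$ is admissible. Otherwise the map $L_J(S)\to[S,S]$, which is onto by Lemma \ref{generic}(i), has a kernel. So $\dim P_S<c(c-1)$, that is, $\dim R_S>c^2$. The kernel of $S\otimes E\to[S,V]/[S,S]$ has dimension $2cn$, and hence
\[
\dim R>c^2+2cn=c(2m-c).
\]
As $c\le m$, the hypothesis gives $c<a$. We may therefore assume that on all of $\cI$
\[
c=2\ \text{ and }\ \dim P_S\le1,\qquad\text{or}\qquad c=3,\ \ m\ge4\ \text{ and }\ \dim P_S\le5.
\]

\subsection{Critical pairs}
For a basis $e^1,\dots,e^{2c}$ of $S^*$, write $G^j:=\Span(e^1,\dots,e^j)$.

\begin{lem}\label{cases}
In a suitable basis, one of the following holds.
\begin{enumerate}
\item[(I)] There is no proper critical pair.
\item[(II)] $c=3$, and $(G^1,G^5)$ is the only proper critical pair.
\item[(III)] $\Lambda^2G^c\subset P_S$, and one of the following holds, with $c=3$ in {\rm(b)--(e)}:
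\begin{enumerate}
\item[(a)] $P_S=\Lambda^2G^c$;
\item[(b)] $P_S=\Lambda^2G^3+\R e^{14}$;
\item[(c)] $P_S=\Lambda^2G^3+\Span(e^{14},e^{15})$;
\item[(d)] $P_S=\Lambda^2G^3+\Span(e^{14},e^{24})$;
\item[(e)] for some $\eta\in P_S$, the map $(G^3)^\circ\to S^*$, $u\mapsto\eta(u,\cdot)$, has rank at least $2$.
\end{enumerate}
\end{enumerate}
In {\rm(a), (b), (e)} the only proper critical pair is $(G^c,G^c)$. In {\rm(c)} there is also $(G^1,G^5)$. In {\rm(d)} the proper pairs are $(G^2,G^4)$ and the $(G,G)$ with $G^2\subsetneq G\subsetneq G^4$.
\end{lem}
\begin{proof}
We have $\dim(G\wedge G')=\dim G\dim G'-\binom{h+1}2$, where $h=\dim(G\cap G')$. This settles $c=2$. Let $c=3$. By Lemma \ref{generic}(i), $P_S$ contains no space $\xi\wedge S^*$ with $\xi\ne0$. So the members of a proper pair are nested, and $\dim(G\wedge G')$ is $4$, $5$ or $3$ for pairs of dimensions $(1,5)$, $(2,4)$ or $(3,3)$.

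Two different $(1,5)$-pairs would span a space $\xi\wedge S^*$ or a space of dimension at least $7$. A $(2,4)$-pair gives (d). So do two different $(3,3)$-pairs, since their members must meet in a plane. If $(\R\xi,G')$ and $(G,G)$ are both critical, then $\xi\wedge G'$ and $\Lambda^2G$ share a plane, so $\xi\in G\subset G'$ and we get (c).

Finally, if $\Lambda^2G^3\subset P_S$ and (e) fails, the maps in (e) form a rank one space. A common kernel gives (a), (b) or (d). A common image lies in $G^3$ by skew-symmetry, and gives (a), (b) or (c).
\end{proof}

In case (III) we put $N:=(G^c)^\circ$, except in (d), where $N:=(G^4)^\circ$.

\begin{lem}\label{module}
In case {\rm(I)} with $c=3$, we have $\Phi=S^*\otimes D$ for a Lagrangian subspace $D\subset E$. In case {\rm(III)}, let $D:=\sum_{\phi\in\Phi}\phi(N)$. Then $\xi_0\otimes D\subset\Phi$ for some $\xi_0\notin N^\circ$.
\end{lem}
\begin{proof}
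We first show that $R_S$ contains a non-degenerate element. This is clear for $c=2$. Suppose that it fails for $c=3$. As $\dim R_S\ge10$, there is $\rho_1\in R_S$ of rank $4$. Write $S=S_4\oplus\Span(v,w)$ with $\rho_1\in\Lambda^2S_4$. Since $\rho_1^2\wedge\rho=0$, each $\rho\in R_S$ has the form $\alpha+x\wedge v+y\wedge w$ with $\alpha\in\Lambda^2S_4$ and $x,y\in S_4$. From $\rho^3=(\rho+\rho_1)^3=0$ we get $\alpha\wedge x\wedge y=\rho_1\wedge x\wedge y=0$. So the pairs $(x,y)$ form an isotropic subspace for a non-degenerate quadratic form on $S_4\oplus S_4$. By dimension, this subspace has dimension $4$ and $\Lambda^2S_4\subset R_S$. Then $x\wedge y=0$ identically, so the pairs form a rank one space, and $R_S=\Lambda^2\ker\xi$ for some $\xi\ne0$. Thus $P_S=\xi\wedge S^*$, a contradiction.

Fix a non-degenerate $\rho_0\in R_S$, view bivectors as maps $S^*\to S$, and let $\cB\subset\End S$ be the algebra generated by the $\rho\rho_0^{-1}$ with $\rho\in R_S$. By Lemma \ref{generic}, $\Phi$ is isotropic for all the symmetric forms $\rho\otimes\omega$, and it is its own orthogonal for $\rho_0\otimes\omega$. Hence $\Phi\circ\cB\subset\Phi$. The generators are self-adjoint for the symplectic form $\rho_0^{-1}$. An operator $\rho\rho_0^{-1}$ preserves $G^\circ$ exactly when $\rho$ annihilates $G\wedge G'$, where $G':=\rho_0^{-1}G^\circ$. So the $\cB$-submodules of $S$ are the annihilators of members of critical pairs, and the two members of a pair give symplectic orthogonals of each other.

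In case (I), $S$ is simple. If $S_\C$ were not simple, it would be a sum of two conjugate $3$-dimensional submodules. By the dimension formula in Lemma \ref{cases}, $(P_S)_\C$ would then contain a $6$-dimensional space $\Lambda^2G\oplus\Lambda^2\bar G$. So $\cB=\End S$ by Burnside's theorem, and $\Phi=S^*\otimes D$ with $\dim D=n$. The space $D$ is isotropic because $\Phi$ is.

In case (III), let $\Sigma:=N$, except in (c), where $\Sigma:=N/\R e_6$. By Lemma \ref{cases}, $\Sigma$ is simple, and every vector of $N$ with non-zero image in $\Sigma$ generates $N$. The only other composition factor of $S$ of the same dimension is $\Sigma^*$, on which the generators act by transposes.

If $\dim\Sigma=2$, then $P_S$ is spanned by the spaces $G\wedge G'$. The generators are then all the self-adjoint operators preserving the isotropic subspace $N$, and also $\R e_6$ in (c). So they induce all of $\End\Sigma$. If $\dim\Sigma=3$, they have codimension at most $2$ among the self-adjoint operators preserving $N$. So they induce a subspace of $\End\Sigma$ of dimension at least $7$. In both cases $\Sigma$ is absolutely simple. An isomorphism $\Sigma\simeq\Sigma^*$ would give a non-zero symmetric or skew form on $\Sigma$, non-degenerate by simplicity, for which all generators are self-adjoint. Such operators span at most $3$, respectively $6$, dimensions. Hence $\Sigma$ occurs only once in $S$.

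By the density theorem, some element of $\cB$ acts as a rank one projection on $\Sigma$ and as zero on the other composition factors. Its spectral projection for the eigenvalue $1$ is an element $\xi_0\otimes u_0\in\cB$, where $u_0$ generates $N$ and $\xi_0(u_0)=1$. Then $\xi_0\otimes N\subset\cB$, and composing with $\Phi$ gives $\xi_0\otimes D\subset\Phi$.
\end{proof}

All the data attached to a point of $\cI$ are semialgebraic. We may thus replace $\cI$ by a small open subset on which the case of Lemma \ref{cases} is constant, and on which all the subspaces used below have constant dimension and vary smoothly.

\subsection{Cases (I) and (II)}
In case (II), $P_S\subset e^1\wedge G^5+\R\eta$ for some $\eta$. Choose a complex structure $C_0$ on $\Span(e_2,\dots,e_5)$ for which $\eta$ has type $(1,1)$, and put $C:=C_0\oplus\C(e_6-ie_1)$. Then $[C,C]=[e_6-ie_1,C_0]$. The real map $(e^{12},\dots,e^{15})$ sends this space isomorphically to $C_0$, so $C$ is admissible. Moreover $G^1\cap IG^5=0$, and Lemma \ref{extend} applies with $K=0$.

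In case (I), Lemma \ref{extend} applies with $K=0$ whenever $S$ is unobstructed. By Corollary \ref{four} we may assume $c=3$. Let $M\subset V$ be the preimage of $D$, of dimension $m+3$.

We claim that $M$ is locally constant on $\cI$. For a tangent vector $X$, let $\phi_X\in\Phi$ and $\mu_X:M\to V/M$ be the derivatives of $S$ and $M$. For a local section $s$ of $S$, all first derivatives of $s$ lie in $M$. So $\mu_X$ vanishes on $S$, and the symmetry of second derivatives gives
\[
\mu_X(\phi_Ys)=\mu_Y(\phi_Xs).
\]
If $\phi_Xs=0$ for some $s\ne0$, then $\mu_X=0$, since $\phi_Ys$ is arbitrary in $D$. Such vectors $X$ span the tangent space, which proves the claim.

Thus $S$ ranges over an open set of $6$-dimensional subspaces of $M$. As $D$ is isotropic, Lemma \ref{generic}(ii) gives $[S,M]\subset[S,S]$. So $[S,S]$ has zero derivative, and it equals $[M,M]$. In particular $\dim[M,M]\le5$, and
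\[
\dim R-\dim(R\cap\Lambda^2M)\le8m-16-\binom{m+3}2+5=1-\frac{(m-5)(m-6)}2.
\]
Hence either $R\subset\Lambda^2M$, or $m\in\{5,6\}$ and $R=(R\cap\Lambda^2M)\oplus\R\rho$. In the second case choose $\xi\in M^\circ$ with $y:=\xi\lrcorner\rho\ne0$.

Choose a $7$-dimensional subspace of $M$, not containing $y$ in the second case. Suppose that all its hyperplanes are obstructed. By Proposition \ref{class} and Corollary \ref{four}, each of them has a center of dimension exactly $1$. These centers form a continuous tangent line field on the $6$-sphere, which is impossible. So some hyperplane $S'$ has an admissible complex structure.

Extend it to a complex structure $J'$ on $V$ which is generic on $V/S'$. As $M/S'$ has half the dimension of $V/S'$, we have $M\cap J'M=S'$. In the second case we also have $\xi(J'y)\ne0$, so the form $\xi\wedge J'\xi$ vanishes on $\Lambda^2M+L_{J'}(V)$ but not on $\rho$. In both cases $R\cap L_{J'}(V)\subset\Lambda^2M$. Since $J'$ acts by $-1$ on $L_{J'}(V)$, this intersection lies in $\Lambda^2M\cap\Lambda^2J'M=\Lambda^2S'$. Hence $J'$ is admissible.

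\subsection{Case (III)}
Put $N_0:=N$, except in (b), where $N_0:=\Span(e_5,e_6)$. In (a), (b) and (d), the space $N_0$ is central in $S$.

\begin{lem}\label{local}
For generic $u\in(N_0)_\C$, there is an admissible complex structure $I$ on $S$ whose $(1,0)$-space $C$ contains $u$. In {\rm(c)} it can be chosen with $G^1\cap IG^5=0$.
\end{lem}
\begin{proof}
In (a), (b) and (d), lift an admissible complex structure from $S/\re(\C u)$, using Corollary \ref{four}.

In (c) and (e), put $Y:=[N,S]$. Then $[S,S]/Y\simeq\Lambda^2(S/N)$ and $\dim Y\le2$. Any complex structure $C\ni u$ meets $N_\C$ in $\C u$, and projects to a plane in $(S/N)_\C$ which is not real. So $[C,C]$ is the sum of $[u,C]\subset Y_\C$ and a line which is not real modulo $Y_\C$. It suffices to make $[u,C]$ totally complex.

In (c), $[u,S_\C]$ is spanned by a non-real vector, so every $C\ni u$ is admissible. A generic one satisfies $e^1(Ie_6)\ne0$, which is the additional condition. In (e), a generic $\lambda\in Y_\C^*$ has totally complex kernel, and the form $\lambda([u,\cdot])$ is non-real for generic $u$. Lemma \ref{between} gives $C\ni u$ with $\lambda([u,C])=0$.
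\end{proof}

Apply Lemma \ref{extend} to this $I$, and let $d:=\dim D$. By Lemma \ref{module}, at least $d$ of the spaces $G_i$ contain $\xi_0$, and so are not contained in $N^\circ$. The only critical pairs with such a member are $(0,S^*)$ and, in (c), $(G^1,G^5)$. Each has just one such member and contributes $0$ to \eqref{bound}. Every other pair contributes at most $2$, since $G\cap IG$ has even dimension. Thus $\dim K\le2(n-d)$.

Let $D^\perp$ be the $\omega$-orthogonal of $D$, and let $M\subset V$ be its preimage. By Lemma \ref{generic}(ii), $[N,M]\subset[S,S]$. So $K$ contains $\im(u\otimes F)$, where $F:=E^+\cap D^\perp_\C$ has complex dimension at least $n-d$. Therefore
\[
K=\im(u\otimes F).
\]
If $d=n$, then $K=0$. If $d<n$, the next lemma provides the lifts required in Lemma \ref{extend}, and so completes the proof of Theorem \ref{large}.

\begin{lem}
If $d<n$, then $[u,M_\C]=[u,S_\C]$ for generic $u\in(N_0)_\C$.
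\end{lem}
\begin{proof}
The statement compares two generic ranks, so it suffices to prove it for real $u\in N_0$ with $\dim[u,S]$ maximal. We may assume that this maximum is constant on $\cI$. Since $\dim D^\perp>n$, for generic $f\in D^\perp$ there is $f'\in D^\perp$ with $\omega(f,f')\ne0$. Let $x,x'\in M$ be lifts of $f,f'$. We must show that $[u,x]\in[u,S]$.

We have $G'(f)\subset N^\circ$. By \eqref{pair} and Lemma \ref{cases}, $G(f)$ contains $G^2$ in (d), and it contains $G^c$ otherwise. Take a non-zero $\xi$ in $G^2$, respectively $G^c$, and a curve in $\cI$ along which $S_t$ has velocity $\xi\otimes f$. Extend $u$ to $u_t\in N_0(t)$. Then $\dot u\in S$, since $\xi(u)=0$. The rank of $\ad_{u_t}$ on $S_t$ is constant for small $t$. So each $s\in S$ commuting with $u$ extends to $s_t\in S_t$ commuting with $u_t$. Differentiating, we get
\begin{equation}\label{move}
[\dot u,s]+\xi(s)[u,x]\in[u,S]\qquad\text{for all }s\in S\text{ with }[u,s]=0.
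\end{equation}

In (d), $u$ is central in $S$, and \eqref{move} shows that $\dim[\dot u,S]\le1$. For this bracket on $S$, such a vector is central. Hence $[u,x]=0$.

In the other cases we first show that $\dot u\in N$. Extend $x'$ to $x'_t\in M_t$ and differentiate the relation $[u_t,x'_t]\in[S_t,S_t]$. This gives
\[
[\dot u,x']\in[u,V]+[S,S]+[S,x].
\]
Let $\zeta\in G^c$. By Lemma \ref{generic}(ii), some form in $P$ restricts on $S\times V$ to $\zeta\otimes\omega(f,\cdot)$. It vanishes on the right side, so $\zeta(\dot u)\,\omega(f,f')=0$. Thus $\dot u\in N$.

It remains to find $s\in S\setminus N$ with $[u,s]=0$ and $[N,s]\subset[u,S]$. Indeed, we can then choose $\xi$ with $\xi(s)\ne0$ and conclude by \eqref{move}. In (a), (b) and (c), take $s=e_2$. In (e) we have $[u,S]=[N,S]$. Otherwise $\dim[N,S]=2$, and the maps $\ad_v|_S$ with $v\in N$ form a rank one space with a common kernel, contrary to (e). As the centralizer of $u$ in $S$ has dimension at least $4$, it contains a vector $s\notin N$.
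\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{end}
We use Proposition \ref{crit} throughout. Corollary \ref{range} gives the examples required in Theorem \ref{thmA}. Conversely, let $V$ be obstructed of type $(p,q)$. By Section \ref{sec:small}, $p\ge3$ and $m\ge3$. After adding a central vector if $q$ is odd, Theorem \ref{large} gives
\[
p\le\binom{2m}2-a(2m-a)-1=\begin{cases}5&\text{if }m=3,\\2m^2-9m+15&\text{if }m\ge4.\end{cases}
\]
This proves Theorem \ref{thmA}.

In particular, an obstructed bracket with $q\le6$ has $p\le5$. Theorem \ref{thmB} now follows, after removing abelian factors, from Proposition \ref{class} and \S\ref{five}.\qed

\end{document}
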